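\documentclass[aps,pra,onecolumn,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}
\title{Optimal error exponents for quantum illumination with stored or measured modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cost of measuring the returning or idler modes in quantum illumination (QI) is known for particular sources and receivers. The best error bound covering all transmitters, however, is tight in a bright background only for a vanishingly weak signal, and it excludes feedback. In this paper we determine the optimal error exponent over all transmitters and receivers, to leading order in the reflectivity and at any fixed signal and background brightness. For a stored idler we derive a closed-form bound which is met by the two-mode squeezed vacuum, whether or not the return is heterodyned. To this order nothing is gained from multimode entanglement, nor from adaptive protocols whose photon-number fluctuations are at most thermal. For an idler measured without knowledge of the return, we show that no source and no measurement can exceed the exponent of a coherent state in a background lowered by $\kappa$ photons, where $\kappa$ is the reflectivity.
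\end{abstract}

\maketitle

\section{Introduction}

In quantum illumination (QI)~\cite{lloyd,tan}, a faint target in thermal noise is probed by a signal that is entangled with a retained idler. For a weak signal in a bright background, a two-mode squeezed vacuum (TMSV) source improves the error exponent of coherent light by a factor approaching four~\cite{tan}. The phase-conjugating (PC) receiver realises a factor of two~\cite{guha}.

Joint operations on the return and the idler are difficult, so it matters whether either can be measured first. Karsa and Pirandola~\cite{karsa} studied this for Gaussian sources and the PC receiver. They found that heterodyne-like noise is asymptotically harmless on the return, but removes the advantage when placed on the idler. Later work built receivers that begin by heterodyning the return~\cite{shi,reichert}, and that of Shi \textit{et al.}~\cite{shi} attains the factor of four at low signal brightness.

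To turn such conclusions into limits on QI itself, one needs a tight bound on every transmitter. Nair and Gu~\cite{nair} gave a bound for all non-adaptive multimode probes. It depends only on the total energy, and in a bright background it allows a factor of four at any signal brightness. The TMSV gives a factor of about $3.2$ at the parameters of Ref.~\cite{karsa}, and about $1.4$ at one photon per mode. Bradshaw \textit{et al.}~\cite{bradshaw} showed that the TMSV and the coherent state are optimal, with and without an idler, as the reflectivity tends to zero. Their result concerns independent copies of a probe with one signal mode. It does not control probes entangled across the whole transmission, for which the total reflected energy is large and an expansion of the output state is not valid.

More is known for asymmetric testing. There, the TMSV and the coherent state are optimal among multimode probes~\cite{depalma}, and bounds on adaptive protocols are available~\cite{cooney,huang}. These results do not give the symmetric exponent, which adaptivity can increase for some channels~\cite{salek}. Its role in QI was raised as a question in Ref.~\cite{nair}, and the recent energy-constrained analysis of Ref.~\cite{huang} leaves the symmetric setting for future work.

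In this paper we close the gap between the TMSV exponent and the universal bound to leading order in the reflectivity, with an explicit correction term, and we extend the result to adaptive protocols. We then treat an arbitrary measurement of the idler. Together these results fix the optimal exponent in all four combinations of a stored or measured idler with an unrestricted or heterodyned return. The achievable exponents were already known~\cite{tan,bradshaw,shi}. Our contribution is the matching upper bounds.

\section{Basics of general illumination protocols}

We use the standard model with known phase and no passive signature~\cite{tan}. Each of $M$ signal modes passes through a channel $\Lambda_i$ under hypothesis $H_i$. With the target absent, $\Lambda_0$ discards the signal and returns a thermal state $\tau_{N_B}$ of mean photon number $N_B>0$. With the target present, $\Lambda_1$ acts as $\hat a_R=\sqrt\kappa\,\hat a_S+\sqrt{1-\kappa}\,\hat a_B$, where $0<\kappa<1$ and $\hat a_B$ is thermal with $N_B/(1-\kappa)$ photons. For a signal brightness $N_S>0$ we set
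\begin{equation}
g:=\frac{\kappa}{N_B+1},\qquad u:=\sqrt{\frac{N_B}{N_B+1}},\qquad v:=\sqrt{\frac{N_S}{N_S+1}}.
\label{guv}
\end{equation}
As in Ref.~\cite{nair}, we regard $\Lambda_1$ as a pure loss of transmissivity $g$ followed by a quantum-limited amplifier of gain $N_B+1$. Setting $g=0$ gives $\Lambda_0$.

A general protocol keeps an idler of arbitrary dimension as a quantum memory. It prepares each signal mode by any operation on this memory and the earlier returns, and ends with a binary measurement. It is non-adaptive if all the signals are prepared at the outset. Let $\hat N$ be the total photon number of the $M$ signal modes. Under $H_0$ these modes never come back, so $\hat N$ has a well-defined distribution $\Pr_0$ even for an adaptive protocol. We consider two classes:
\begin{itemize}
\item[(P)] non-adaptive protocols with $\langle\hat N\rangle_0\le MN_S$;
\item[(A)] adaptive protocols for which
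\begin{equation}
\langle x^{\hat N}\rangle_0\le[1-N_S(x-1)]^{-M},\qquad 1\le x<1+1/N_S.
\label{mgf}
\end{equation}
\end{itemize}
The right-hand side of Eq.~(\ref{mgf}) is the generating function of $M$ thermal modes. Class (A) therefore contains the TMSV source, coherent states, and every adaptive protocol that never emits more than $MN_S$ photons. Some control of the fluctuations is needed here, because sequential tests, which spend extra energy on inconclusive runs, achieve larger exponents per mean photon~\cite{reichert}.

For equally likely hypotheses the error probability is $P_e=(P_{\rm fa}+P_{\rm md})/2$, in terms of the false-alarm and missed-detection probabilities. The optimal exponent of a class is
\begin{equation}
\xi:=\limsup_{M\to\infty}\,-\frac1M\ln\inf P_e ,
\end{equation}
where the infimum runs over its $M$-mode protocols. We always take $M\to\infty$ before expanding in $g$. The two benchmarks are the coherent-state exponent~\cite{tan} and the Nair--Gu upper bound for class (P)~\cite{nair},
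\begin{equation}
\xi_{\rm CS}=\kappa N_S\left(\sqrt{N_B+1}-\sqrt{N_B}\right)^2=\frac{gN_S}{(1+u)^2},
\qquad
\xi_{\rm NG}=-N_S\ln(1-g).
\label{bench}
\end{equation}

\section{The limit for a stored idler}

Our main result is a pair of inequalities valid for any finite $M$. Choose an integer $N\ge1$ and define
\begin{equation}
q:=u\sqrt{\frac{N}{N+M}},\qquad \delta:=\frac{g}{(1+q)^2(1-\sqrt q)^2}.
\label{qdelta}
\end{equation}
Assume that $\delta<1$, and let
\begin{equation}
E:=\frac{gN}{1-\delta},\qquad \Gamma:=\frac{qE}{(1-q^2)^2},\qquad
\Phi:=e^{-2\Gamma}I_0(2\Gamma)\exp\left[-\frac{E}{2(1+q)^2}\right],
\label{Phi}
\end{equation}
where $I_0$ is the modified Bessel function. Then every non-adaptive protocol satisfies
\begin{equation}
\sqrt{P_{\rm fa}}+\sqrt{P_{\rm md}}\ge p\,\Phi,\qquad p:={\Pr}_0[\hat N\le N],
\label{finiteP}
\end{equation}
and every adaptive protocol satisfies
\begin{equation}
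\sqrt{P_{\rm fa}}+\sqrt{(N+1)P_{\rm md}}\ge\Phi-\Omega,\qquad
\Omega:=\sum_{j\ge1}\frac{\sqrt{{\Pr}_0[\hat N\ge N+j]}}{(1-\delta)^{j}}.
\label{finiteA}
\end{equation}
If each return is heterodyned on arrival, both inequalities also hold with $u$ replaced by $1$.

The proof is given in Appendix~\ref{AppStored}. It joins $\Lambda_0$ and $\Lambda_1$ by a family of trace-preserving maps that depend analytically on a complex parameter $w$. These maps need not be positive, but the two ``decision probabilities'' they produce still sum to one. After a cutoff in photon number, one of these functions is bounded by $\sqrt{P_{\rm fa}}$ on the circle $|w|=\sqrt q$, and the other by $\sqrt{P_{\rm md}}$ on $|w|=1/\sqrt q$, up to explicit factors. Cauchy's theorem then prevents both errors from being too small.

The Bessel factor does not affect the exponent, since
\begin{equation}
e^{-2\Gamma}I_0(2\Gamma)\ge\frac1\pi\int_0^\pi e^{-\Gamma\theta^2}d\theta\ge\frac{1}{e\pi\sqrt{1+\Gamma}}.
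\end{equation}
For class (P) we take $N=\lceil MN_S\rceil$. Markov's inequality gives $p\ge1/(N+1)$, and Eq.~(\ref{finiteP}) gives $P_e\ge p^2\Phi^2/4$. Since $q\to uv$ as $M\to\infty$, we obtain
\begin{equation}
\xi\le\xi_+:=\frac{gN_S}{(1+uv)^2-g\,(1-\sqrt{uv})^{-2}},
\label{main}
\end{equation}
whenever the denominator is positive. This is $gN_S/(1+uv)^2$ divided by $1-\delta$, where now $\delta\le4g(N_S+1)^2$. Equation~(\ref{main}) holds unchanged for adaptive protocols that never emit more than $MN_S$ photons, because $\Omega=0$ and Eq.~(\ref{finiteA}) gives $P_e\ge\Phi^2/[2(N+2)]$.

For the whole of class (A) we place the cutoff slightly higher. Let $N'=N_S+\tfrac12N_S(N_S+5)\sqrt g$, $N=\lceil MN'\rceil$ and $x=1+\sqrt g$. For small $g$, Eq.~(\ref{mgf}) and Markov's inequality give
\begin{equation}
{\Pr}_0[\hat N\ge N+j]\le x^{-j}e^{-M\eta},\qquad
\eta=N'\ln x+\ln(1-N_S\sqrt g)=2gN_S+O(g^{3/2}).
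\end{equation}
Because $\delta=O(g)$, we have $(1-\delta)\sqrt x>1$, and $\Omega^2$ is at most an $M$-independent multiple of $e^{-M\eta}$. The decay rate of $\Phi^2$ is at most $gN_S+O(g^{3/2})$, which is less than $\eta$. Hence $\Omega/\Phi\to0$ uniformly over the class, and Eq.~(\ref{main}) holds with $N'$ in place of $N_S$. It follows that
\begin{equation}
\xi\le\frac{gN_S}{(1+uv)^2}+O(g^{3/2})\qquad\text{for class (A)},
\label{mainA}
\end{equation}
with a remainder that is uniform in $0<u\le1$ at fixed $N_S$.

These bounds are tight. The TMSV belongs to both classes and, at fixed $N_S$ and $N_B$, achieves~\cite{bradshaw}
\begin{equation}
\xi\ge\frac{gN_S}{(1+uv)^2}-O(g^2).
\label{tmsv}
\end{equation}
With a heterodyned return, as in Ref.~\cite{shi}, it achieves
\begin{equation}
\xi\ge\xi_-:=\ln\left[1+\frac{gN_S}{(1+v)^2(1+gN_S)^{3/2}}\right],
\label{het}
\end{equation}
which matches Eqs.~(\ref{main}) and~(\ref{mainA}) at $u=1$. For completeness, both are derived in Appendix~\ref{AppTMSV}.

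\section{Comparison between receivers with measured modes}

Let us now give up idler storage. Take any source in class (P), and measure its idler by any collective measurement chosen independently of the return. The outcome may be used to select any measurement of the returning modes. This includes idler-free probes and entanglement-breaking idler memories.

Let $P_{\rm CS}(\mathcal E;n)$ be the minimum error probability for distinguishing $\tau_n$ from the same state displaced by $\sqrt{\mathcal E}$. In Appendix~\ref{AppMeasured} we show that, for $N_B\ge\kappa$, every such protocol obeys
\begin{equation}
P_e\ge\frac{P_{\rm CS}\big(\kappa(MN_S+1);\,N_B-\kappa\big)}{MN_S+1}.
\label{meas}
\end{equation}
If the return is also heterodyned, then
\begin{equation}
P_e\ge\frac12\erfc\sqrt{\frac{M\kappa N_S}{4(N_B+1-\kappa)}}.
\label{meashet}
\end{equation}
A coherent state with heterodyne detection attains the last expression with $N_B+1$ in place of $N_B+1-\kappa$. The numerator of Eq.~(\ref{meas}) is at least the error probability of $M+\lceil1/N_S\rceil$ coherent probes of brightness $N_S$ in the background $N_B-\kappa$. Since the quantum Chernoff bound is exponentially tight for independent copies~\cite{audenaert,nussbaum,jaksic}, the optimal exponent with a measured idler satisfies
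\begin{equation}
\xi_{\rm CS}\le\xi\le\kappa N_S\left(\sqrt{N_B-\kappa+1}-\sqrt{N_B-\kappa}\right)^2.
\label{measexp}
\end{equation}
The upper bound cannot be replaced by $\xi_{\rm CS}$ itself, because squeezed probes do slightly better than coherent states at finite reflectivity~\cite{spedalieri}.

Collecting our results, the optimal exponents for class (P), as $\kappa\to0$ at fixed $N_S$ and $N_B$, are
\begin{equation}
\frac{\xi}{gN_S}=O(g)+
\begin{cases}
(1+uv)^{-2}, & \text{idler stored, return unrestricted},\\
(1+v)^{-2}, & \text{idler stored, return heterodyned},\\
(1+u)^{-2}, & \text{idler measured, return unrestricted},\\
1/4, & \text{idler measured, return heterodyned}.
\end{cases}
\label{four}
\end{equation}
The first two lines also hold for class (A), with remainder $O(\sqrt g)$. Heterodyning the return thus sets $u$ to $1$, and measuring the idler sets $v$ to $1$. This accounts for the asymmetry seen in Ref.~\cite{karsa}: in a bright background $u$ is already close to $1$, whereas for a weak signal $v$ is close to $0$.

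Equation~(\ref{four}) also shows that a heterodyned return allows a leading-order advantage over $\xi_{\rm CS}$ if and only if $N_S<N_B$. This condition was found for one receiver in Ref.~\cite{shi}, and we now see that no transmitter can relax it. For $N_B\gg1$ the largest possible advantage is $4/(1+v)^2$, while the PC receiver with a TMSV source gives $2/(1+v^2)$~\cite{karsa}. At $N_S=1/100$, any change of source and receiver can therefore gain at most a further factor of about $1.67$.

\begin{table}[t]
\caption{Bounds on the optimal advantage $\xi/\xi_{\rm CS}$ for class (P) with a stored idler, for $\kappa=1/100$ and $N_B=20$. The entries are values of the closed-form expressions, rounded outwards. The first row has the parameters of Ref.~\cite{karsa}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$N_S$ & Achievable, Eq.~(\ref{het}) & Upper bound, Eq.~(\ref{main}) & Upper bound of Ref.~\cite{nair}\\
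\hline
$0.01$ & $3.229$ & $3.247$ & $3.906$\\
$0.1$ & $2.304$ & $2.334$ & $3.906$\\
$1$ & $1.338$ & $1.375$ & $3.906$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares the explicit bounds, with no expansion in $\kappa$. At the parameters of Ref.~\cite{karsa}, the gap between the upper bound and the achievable value falls from about $21\%$ to below $0.6\%$. For the same $\kappa$ and $N_B$, Eq.~(\ref{measexp}) limits the advantage with a measured idler to less than $0.05\%$ at every $N_S$.

We stress that Eq.~(\ref{measexp}) concerns an actual measurement. Reference~\cite{karsa} also models heterodyning by adding half a photon of noise to an idler that remains quantum, and this operation does not break entanglement. Setting $N_I=N_S+1/2$ in Eq.~(\ref{generic}) below, and taking $N_S\ll1\ll N_B$, shows that an optimal receiver then retains an advantage of at least $4/(2+\sqrt3)\simeq1.07$, although the PC receiver retains none.

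\section{Conclusion}

We have determined the optimal QI error exponent to leading order in the reflectivity, at any fixed signal and background brightness. With a stored idler the TMSV is optimal among all multimode probes of the same mean energy, and among all adaptive protocols with at most thermal photon-number fluctuations. It remains optimal when the return is heterodyned. If the idler is measured without knowledge of the return, the coherent state is optimal, whatever source and measurement are used.

We have not found the exact exponent at finite $\kappa$, where neither of these states is exactly optimal~\cite{bradshaw,spedalieri}. Equation~(\ref{main}) improves on the Nair--Gu bound whenever its denominator exceeds one, but it says nothing when $\delta\ge1$, which can occur for bright signals. Passive signatures, an unknown return phase, and noisy idler memories that do not break entanglement remain to be treated.

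\appendix

\section{Achievable exponents for the two-mode squeezed vacuum\label{AppTMSV}}

For independent copies, $P_e\le Q^M/2$ with $Q=\Tr(\sqrt{\rho_0}\sqrt{\rho_1})$~\cite{audenaert}. We take the vacuum quadrature variance to be $1$. The square root of a Gaussian state is proportional to the Gaussian state obtained by replacing each symplectic eigenvalue $2n+1$ with $f(n):=(\sqrt{n+1}+\sqrt n)^2$~\cite{pirandola}, so that $Q$ is a Gaussian overlap.

Allow the idler to contain $N_I\ge N_S$ photons, which includes added noise. Write $N_B=\sinh^2\theta_B$, $N_I=\sinh^2\theta_I$ and $c=2\sqrt{N_S(N_S+1)}$. The position block of the return-idler covariance matrix is
\begin{equation}
\begin{pmatrix}\cosh2\theta_B+2\kappa N_S&\sqrt\kappa\,c\\ \sqrt\kappa\,c&\cosh2\theta_I\end{pmatrix},
\end{equation}
with $\kappa=0$ under $H_0$. The momentum block has the opposite off-diagonal sign. If $\mathbf A_i$ is the position block after the replacement above, then
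\begin{equation}
Q=\frac{\sqrt{\det\mathbf A_0\det\mathbf A_1}}{\det[(\mathbf A_0+\mathbf A_1)/2]},\qquad
\mathbf A_0=\mathrm{diag}(e^{2\theta_B},e^{2\theta_I}).
\end{equation}
The state $\rho_1$ is a product of thermal states acted on by a two-mode squeezer of strength $O(\sqrt\kappa)$. For a given squeezer, the off-diagonal entry is proportional to the sum of the symplectic eigenvalues. Thus $\mathbf\Delta:=\mathbf A_0^{-1/2}(\mathbf A_1-\mathbf A_0)\mathbf A_0^{-1/2}$ has diagonal entries $O(\kappa)$ and
\begin{equation}
\Delta_{12}=\frac{2\sqrt\kappa\,c\cosh(\theta_B-\theta_I)}{\cosh2\theta_B+\cosh2\theta_I}+O(\kappa^{3/2})
=\frac{\sqrt\kappa\,c}{\cosh(\theta_B+\theta_I)}+O(\kappa^{3/2}).
\end{equation}
Since $\Tr\mathbf\Delta^3=O(\kappa^2)$, we find
\begin{equation}
-\ln Q=\frac18\Tr\mathbf\Delta^2+O(\kappa^2)
=\frac{\kappa N_S(N_S+1)}{\left[\sqrt{(N_B+1)(N_I+1)}+\sqrt{N_BN_I}\right]^2}+O(\kappa^2).
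\label{generic}
\end{equation}
For $N_I=N_S$ this gives Eq.~(\ref{tmsv}).

Now heterodyne the return and divide the outcome by $\sqrt{N_B+1}$. The result $z$ is a centred complex Gaussian, with variance $1$ under $H_0$ and $\sigma:=1+gN_S$ under $H_1$. Under $H_0$ the idler is in the state $\tau_{N_S}$. Under $H_1$ it is thermal with $n=N_S(1-g)/\sigma\le N_S$ photons, displaced by $d=\sqrt{gN_S(N_S+1)}\,\bar z/\sigma$~\cite{shi}. The overlap of the square roots of these two states is at most
\begin{equation}
\exp\left[-\frac{2|d|^2}{f(N_S)+f(n)}\right]\le e^{-k|z|^2/\sigma^2},\qquad k:=\frac{gN_S}{(1+v)^2}.
\end{equation}
Integrating against the geometric mean of the two densities of $z$ yields
\begin{equation}
Q^{-1}\ge\tfrac12\left(\sigma^{1/2}+\sigma^{-1/2}\right)+k\sigma^{-3/2}\ge1+k\sigma^{-3/2},
\end{equation}
which gives Eq.~(\ref{het}).

\section{Error bound for a stored idler\label{AppStored}}

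Here we prove Eqs.~(\ref{finiteP}) and~(\ref{finiteA}). We use only the description of the channels as loss followed by amplification, with $0<g<1$ and $0<u<1$. Two earlier ideas guided the argument, although we need neither as a cited result. One is the freedom to choose a dilation, familiar from noisy metrology~\cite{fujiwara}. The other is the isolation of outcomes with likelihood ratio near one in the converse of Nussbaum and Szko{\l}a~\cite{nussbaum}, whose role is played here by a contour integral.

\subsection{Dilations and the analytic family}

Let $|\alpha):=e^{\alpha\hat a^\dagger}|0\rangle$ and $\hat n=\hat a^\dagger\hat a$, so that $(\alpha_1|x^{\hat n}|\alpha_2)=e^{x\bar\alpha_1\alpha_2}$. We introduce the lost signal mode $S$, the return $R$ and the amplifier's ancilla $C$, with annihilation operators $\hat a$, $\hat r$ and $\hat c$. Put $t:=\sqrt{1-u^2}$. For complex $\lambda,\mu,y$ with $|\lambda|<u$, define a map from $S$ to $SRC$ by
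\begin{equation}
L(\lambda,\mu,y)|\alpha):=t\exp\left[(y-\lambda\mu)\alpha\,\hat a^\dagger+t\mu\alpha\,\hat r^\dagger+\left(\frac{t\lambda}{u}\hat a^\dagger+u\hat r^\dagger\right)\hat c^\dagger\right]|0\rangle .
\label{L}
\end{equation}
Expanding in $\alpha$ defines its action on number states. The usual isometric dilations of $\Lambda_0$ and $\Lambda_1$ are
\begin{equation}
V_0=L(0,0,1),\qquad V_1=L(0,\sqrt g,\sqrt{1-g}).
\end{equation}

We need three identities. The first follows directly from Eq.~(\ref{L}): for $0<\zeta\le1$,
\begin{equation}
\zeta^{\hat n}L(\lambda,\mu,y)=L(\zeta\lambda,\mu,\zeta y).
\label{id1}
\end{equation}
The second, for $L_i=L(\lambda_i,\mu_i,y_i)$, is
\begin{equation}
L_1^\dagger L_2=\frac1D\left(\frac{\bar y_1y_2}{D}+\bar\mu_1\mu_2\right)^{\hat n},\qquad D:=1-\frac{\bar\lambda_1\lambda_2}{u^2}.
\label{id2}
\end{equation}
To see this, set $\mathbf f=(y-\lambda\mu,\,t\mu)$ and $\mathbf h=(t\lambda/u,\,u)$, and resolve the identity on $C$ in coherent states:
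\begin{align}
(\alpha_1|L_1^\dagger L_2|\alpha_2)
&=t^2\int\frac{d^2z}{\pi}\,e^{-|z|^2+\langle\alpha_1\mathbf f_1+z\mathbf h_1,\ \alpha_2\mathbf f_2+z\mathbf h_2\rangle}\nonumber\\
&=\frac{t^2}{1-\langle\mathbf h_1,\mathbf h_2\rangle}
\exp\left[\bar\alpha_1\alpha_2\left(\langle\mathbf f_1,\mathbf f_2\rangle+\frac{\langle\mathbf f_1,\mathbf h_2\rangle\langle\mathbf h_1,\mathbf f_2\rangle}{1-\langle\mathbf h_1,\mathbf h_2\rangle}\right)\right].
\end{align}
The integral converges because $|\mathbf h_i|<1$. We have $1-\langle\mathbf h_1,\mathbf h_2\rangle=t^2D$, and the round bracket simplifies to $\bar y_1y_2/D+\bar\mu_1\mu_2$.

For the third identity, define for all $\lambda,\mu\in\mathbb C$ the linear map
\begin{equation}
\Theta_{\lambda,\mu}\big[|\alpha)(\alpha'|\big]:=e^{(1-\lambda\mu)\alpha\bar\alpha'}\;e^{t\mu\alpha\hat r^\dagger}\,\tau\,e^{t\lambda\bar\alpha'\hat r},\qquad \tau=t^2u^{2\hat r^\dagger\hat r}.
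\label{Theta}
\end{equation}
Each $\Theta_{\lambda,\mu}[|n\rangle\langle n'|]$ is a polynomial in $\lambda$ and $\mu$ with trace-class coefficients. For operators $Y$ supported on finitely many number states, this map has two representations,
\begin{align}
\Theta_{\lambda,\mu}[Y]&=\Tr_{SC}\big[LYV_0^\dagger\big], & L&:=L(\lambda,\mu,1),\label{rep0}\\
\Theta_{\lambda,\mu}[Y]&=\Tr_{SC}\big[V_1YL'^\dagger\big], & L'&:=L\left(\frac{\bar\mu-\sqrt g}{\sqrt{1-g}},\ \bar\lambda,\ \frac{1-\sqrt g\,\bar\lambda}{\sqrt{1-g}}\right),\label{rep1}
\end{align}
valid whenever $L$ or $L'$, respectively, is defined. To check them, note that
\begin{equation}
(s|_R\,L(\lambda,\mu,y)|\alpha)=t\,e^{t\mu\alpha\bar s}\exp\left[(y-\lambda\mu)\alpha\hat a^\dagger+u\bar s\,\hat c^\dagger+\frac{t\lambda}{u}\hat a^\dagger\hat c^\dagger\right]|0\rangle .
\end{equation}
For $V_0$ and $V_1$ this is a product of coherent vectors, so the overlaps on $SC$ are immediate. With $Y=|\alpha)(\alpha'|$, the right-hand sides of Eqs.~(\ref{Theta})--(\ref{rep1}) all have the same matrix element between $(s|$ and $|s')$, namely
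\begin{equation}
t^2\exp\left[(1-\lambda\mu)\alpha\bar\alpha'+t\mu\alpha\bar s+t\lambda\bar\alpha's'+u^2\bar ss'\right].
\end{equation}

We now restrict to the curve
\begin{equation}
\mu(w)=\sqrt g\,\frac{1-q/w}{1-q^2},\qquad\lambda(w)=qw\,\mu(w),\qquad w\ne0,
\end{equation}
which passes through $\Lambda_0$ at $w=q$ and through $\Lambda_1$ at $w=1/q$. It has the symmetry
\begin{equation}
\sqrt g-\lambda(w)=\mu(1/w),\qquad\sqrt g-\mu(w)=\lambda(1/w).
\label{sym}
\end{equation}
On the inner circle, $w=\sqrt q\,e^{i\theta}$, define
\begin{equation}
m:=|\mu|^2=g\,\frac{1+q-2\sqrt q\cos\theta}{(1-q^2)^2},\qquad
\ell:=\frac{|\lambda|^2}{u^2}=\frac{Nqm}{N+M}.
\label{ml}
\end{equation}
The maximum of $m$ is $\delta$. Also $(1-q)\delta\ge g$, since $1+\sqrt q\ge1+q$. Therefore
\begin{equation}
m\le\delta,\qquad g+\ell\le g+q\delta\le\delta<1.
\label{small}
\end{equation}
On the outer circle, $w=e^{i\theta}/\sqrt q$, Eq.~(\ref{sym}) gives $|\lambda-\sqrt g|^2=m$ and $|\mu-\sqrt g|^2=u^2\ell$, with the same functions of $\theta$. Hence $L$ is defined on the inner circle and $L'$ on the outer circle.

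\subsection{Inserting the family into a protocol}

By enlarging the memory, we may take the initial state to be pure and all intermediate operations to be isometries. The final decision ``target present'' is an operator $0\le T\le1$ on the memory, which includes the last return.

We may also assume that each prepared signal has at most $K$ photons, for some finite $K$. To arrange this, apply to each outgoing signal the isometry that sends $|n\rangle$ to $|n\rangle|\emptyset\rangle$ for $n\le K$ and to $|0\rangle|n\rangle$ otherwise. The second factor is a fresh memory register that is never used again, and $|\emptyset\rangle$ is orthogonal to its states $|n\rangle$. Under $H_0$ this only replaces some photon numbers by zero, so $p$ cannot decrease and $\Omega$ cannot increase. A non-adaptive protocol stays non-adaptive. The isometries converge strongly as $K\to\infty$, so both error probabilities tend to their original values. It is thus enough to treat finite $K$, for which all the maps below are bounded.

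For a linear map $W$ from $S$ to $SRC$, let $\psi[W]$ be the final vector obtained by inserting $W$ at each of the $M$ transmissions. The modes $S$ and $C$ are never acted on afterwards, which has two consequences.
\begin{itemize}
\item[(i)] For any bounded memory operator $O$, the number $\langle\psi[W_1]|O|\psi[W_2]\rangle$ is obtained by running the protocol with $Y\mapsto\Tr_{SC}[W_2YW_1^\dagger]$ in place of the channel.
\item[(ii)] If $W_1^\dagger W_2=b$ is a scalar, then $\langle\psi[W_1]|\psi[W_2]\rangle=b^M$. This follows by removing the transmissions one at a time, starting from the last.
\end{itemize}
Write $\psi_i:=\psi[V_i]$. Since $T^2\le T$ and $(1-T)^2\le1-T$,
\begin{equation}
\|T\psi_0\|\le\sqrt{P_{\rm fa}},\qquad\|(1-T)\psi_1\|\le\sqrt{P_{\rm md}}.
\label{errors}
\end{equation}
We select the terms with at most $N$ emitted photons by defining
\begin{equation}
\psi_{\le N}[W]:=\sum_{j=0}^N\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{-ij\varphi}\,\psi[We^{i\varphi\hat n}].
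\end{equation}
Since $V_0$ leaves the signal unchanged, $\psi_{\le N}[V_0]=\Pi\psi_0$, where $\Pi$ projects the lost signal modes onto $\hat N\le N$. This projector commutes with $T$.

On the inner circle, set
\begin{equation}
F_{\rm fa}(w):=\langle\psi_0|\Pi\,T|\psi[L]\rangle,\qquad
F_{\rm md}(w):=\langle\psi_0|\Pi\,(1-T)|\psi[L]\rangle .
\end{equation}
By (i) and Eq.~(\ref{rep0}), these are computed by running the protocol with the maps $Y\mapsto\Theta_{\lambda,\mu}[Ye^{-i\varphi\hat n}]$ and integrating over $\varphi$. This prescription defines them for every $w\ne0$, as Laurent polynomials. By Eq.~(\ref{rep1}), on the outer circle the same polynomial $F_{\rm md}$ is given by
\begin{equation}
F_{\rm md}(w)=\langle\psi_{\le N}[L']\,|\,1-T\,|\,\psi_1\rangle .
\label{outer}
\end{equation}
Finally, Eq.~(\ref{id2}) gives $V_0^\dagger L=1$. For a non-adaptive protocol $\Pi$ can be applied to the initial probe, and for a general one we use (ii). On the inner circle this gives
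\begin{equation}
F_{\rm fa}+F_{\rm md}=
\begin{cases}
p, & \text{non-adaptive},\\
1-\langle\psi_0|(1-\Pi)|\psi[L]\rangle, & \text{general}.
\end{cases}
\label{sum}
\end{equation}

\subsection{Bounds on the two circles}

All our estimates involve the single function
\begin{equation}
A(\theta):=\exp\left[\frac{N(1+q)m}{2(1-\delta)}\right].
\end{equation}

Consider first the inner circle. Choose $\zeta\in(0,1]$ by $\zeta^{-2}=\ell+(1-m)^{-1}$, and let $D:=1-\zeta^2\ell$. Then $D=\zeta^2/(1-m)$ and $D^{-1}=1+(1-m)\ell\le e^\ell$. Equations~(\ref{id1}) and~(\ref{id2}) give
\begin{equation}
(\zeta^{\hat n}L)^\dagger(\zeta^{\hat n}L)=D^{-1}\left(\zeta^2/D+m\right)^{\hat n}=D^{-1},
\end{equation}
so that $\|\zeta^{\hat N}\psi[L]\|^2=D^{-M}$ by (ii). Using Eqs.~(\ref{ml}) and~(\ref{small}),
\begin{equation}
\|\Pi\psi[L]\|^2\le\zeta^{-2N}D^{-M}=(1-m)^{-N}D^{-(M+N)}\le\exp\left[\frac{Nm}{1-m}+Nqm\right]\le A^2.
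\end{equation}
In the same way, the component of $\psi[L]$ with $\hat N=N+j$ has norm at most $\zeta^{-j}A$. Moreover $\zeta^{-2}\le(1+\delta)/(1-\delta)\le(1-\delta)^{-2}$. The Cauchy--Schwarz inequality and Eq.~(\ref{errors}) now give
\begin{equation}
|F_{\rm fa}|\le\sqrt{P_{\rm fa}}\,A,\qquad\big|\langle\psi_0|(1-\Pi)|\psi[L]\rangle\big|\le\Omega A.
\label{innerbound}
\end{equation}

On the outer circle, Eq.~(\ref{id2}) gives $L'^\dagger L'=X^{\hat n}/D'$, where
\begin{equation}
D'=1-\frac{\ell}{1-g},\qquad X=\frac{|1-\sqrt g\,\lambda|^2}{(1-g)D'}+|\lambda|^2 .
\end{equation}
The identity
\begin{equation}
\frac{|1-\sqrt g\,\lambda|^2}{1-g}+|\lambda|^2=1+\frac{|\lambda-\sqrt g|^2}{1-g}=1+\frac{m}{1-g}
\end{equation}
shows that $1\le X\le[1+m/(1-g)]/D'$. Hence, again by Eqs.~(\ref{ml}) and~(\ref{small}),
\begin{equation}
D'^{-M}X^N\le\exp\left[\frac{(M+N)\ell}{1-g-\ell}+\frac{Nm}{1-g}\right]\le A^2.
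\end{equation}
Write $L'=D'^{-1/2}JX^{\hat n/2}$, where $J$ is an isometry. The vector polynomial $\psi[Jz^{\hat n}]=\sum_jz^j\chi_j$ has unit norm for $|z|=1$, by (ii). Parseval's identity therefore gives $\sum_j\|\chi_j\|^2=1$. Since
\begin{equation}
\psi_{\le N}[L']=D'^{-M/2}\sum_{j=0}^NX^{j/2}\chi_j ,
\end{equation}
this vector has norm at most $\sqrt{N+1}\,A$. In a non-adaptive protocol the $\chi_j$ are the images under $J^{\otimes M}$ of the $j$-photon components of the probe. They are then orthogonal, and the factor $\sqrt{N+1}$ is absent. Equations~(\ref{errors}) and~(\ref{outer}) yield
\begin{equation}
|F_{\rm md}|\le\sqrt{\nu P_{\rm md}}\,A,
\label{outerbound}
\end{equation}
with $\nu=1$ in the non-adaptive case and $\nu=N+1$ in general.

\subsection{The contour integral}

Multiply Eq.~(\ref{sum}) by $e^{\Gamma(w+1/w)}$ and integrate over the inner circle with the measure $dw/(2\pi iw)$. The weight alone integrates to $I_0(2\Gamma)$. By Cauchy's theorem, the integral containing $F_{\rm md}$ may be moved to the outer circle. On both circles the weight has modulus $\exp[\Gamma(1+q)q^{-1/2}\cos\theta]$, and our choice of $\Gamma$ cancels the angular dependence of $A$:
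\begin{equation}
\left|e^{\Gamma(w+1/w)}\right|A(\theta)=\exp\left[\frac{E}{2(1-q)^2}\right].
\end{equation}
Inserting Eqs.~(\ref{innerbound}) and~(\ref{outerbound}), we obtain in the two cases
\begin{align}
p\,I_0(2\Gamma)&\le\left(\sqrt{P_{\rm fa}}+\sqrt{P_{\rm md}}\right)e^{E/[2(1-q)^2]},\\
I_0(2\Gamma)&\le\left(\sqrt{P_{\rm fa}}+\sqrt{(N+1)P_{\rm md}}+\Omega\right)e^{E/[2(1-q)^2]}.
\end{align}
These are Eqs.~(\ref{finiteP}) and~(\ref{finiteA}), because
\begin{equation}
\frac{E}{2(1-q)^2}-2\Gamma=\frac{E\,[(1+q)^2-4q]}{2(1-q^2)^2}=\frac{E}{2(1+q)^2}.
\end{equation}

It remains to treat a heterodyned return. Heterodyning after a quantum-limited amplifier of gain $G$, and dividing the outcome by $\sqrt G$, is the same measurement as heterodyning its input. At fixed $g$, such a protocol can therefore be run with any gain $G=1/(1-u^2)$, without changing its error probabilities or $\Pr_0$. Suppose that $\delta<1$ at $u=1$. Since $\delta$ increases with $u$, the inequalities hold for every $u<1$, and $\Omega$ is bounded by its value at $u=1$. Letting $u\to1$ completes the proof.

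\section{Error bound for a measured idler\label{AppMeasured}}

Conditioned on the outcome of the idler measurement, the signal is in some $M$-mode state $\rho$. Its mean photon number $N_\rho$ averages to at most $MN_S$ over the outcomes. Let $Q_\rho(\boldsymbol\alpha)=\langle\boldsymbol\alpha|\rho|\boldsymbol\alpha\rangle$ be its Husimi density with respect to $d^{2M}\boldsymbol\alpha/\pi^M$, and let $Q_0=e^{-|\boldsymbol\alpha|^2}$ be that of the vacuum. For $N_B\ge\kappa$, the channel $\Lambda_1$ can be realised by heterodyning the input and preparing a displaced thermal state, since both are phase-insensitive Gaussian channels with the same gain and output noise. The two returning states are then
\begin{equation}
\rho_1=\int\frac{d^{2M}\boldsymbol\alpha}{\pi^M}\,Q_\rho(\boldsymbol\alpha)\,\sigma_{\boldsymbol\alpha},\qquad
\rho_0=\int\frac{d^{2M}\boldsymbol\beta}{\pi^M}\,Q_0(\boldsymbol\beta)\,\sigma_{\boldsymbol\beta},
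\end{equation}
where $\sigma_{\boldsymbol\alpha}$ is $\tau_{N_B-\kappa}^{\otimes M}$ displaced by $\sqrt\kappa\,\boldsymbol\alpha$.

We compare these mixtures by a coupling, a technique used for classical Gaussian channels in Ref.~\cite{polyanskiy}. Two known inequalities are needed. The Wehrl--Lieb inequality~\cite{lieb,carlen} states that $-\int Q_\rho\ln Q_\rho\ge M$ for every $M$-mode state. Since $\int Q_\rho|\boldsymbol\alpha|^2=N_\rho+M$, the relative entropy satisfies $D(Q_\rho\|Q_0)\le N_\rho$. Talagrand's inequality~\cite{talagrand} states that any probability distribution $P$ can be coupled to the standard Gaussian $\gamma$ with mean squared distance at most $2D(P\|\gamma)$. Each real coordinate has variance $1/2$ under $Q_0$. There is therefore a joint distribution of $\boldsymbol\alpha\sim Q_\rho$ and $\boldsymbol\beta\sim Q_0$ with
\begin{equation}
\mathbb E\,|\boldsymbol\alpha-\boldsymbol\beta|^2\le D(Q_\rho\|Q_0)\le N_\rho .
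\label{coupling}
\end{equation}

The error probability of a test between $\rho_0$ and $\rho_1$ is the average of its error probability between $\sigma_{\boldsymbol\beta}$ and $\sigma_{\boldsymbol\alpha}$. A displacement and a passive interferometer reduce the latter pair to a single-mode problem, so that
\begin{equation}
P_e(\rho)\ge\mathbb E\,P_{\rm CS}\big(\kappa|\boldsymbol\alpha-\boldsymbol\beta|^2;\,N_B-\kappa\big).
\end{equation}
The function $P_{\rm CS}(\mathcal E;n)$ is non-increasing in $\mathcal E$, because mixing with $\tau_n$ on a beamsplitter reduces the displacement and leaves the noise unchanged. With $B:=MN_S+1$, Markov's inequality and Eq.~(\ref{coupling}) give
\begin{equation}
P_e(\rho)\ge\left(1-\frac{N_\rho}{B}\right)P_{\rm CS}(\kappa B;\,N_B-\kappa).
\end{equation}
Averaging over the idler outcomes proves Eq.~(\ref{meas}).

If the return is heterodyned, $\sigma_{\boldsymbol\alpha}$ produces a complex Gaussian vector with mean $\sqrt\kappa\,\boldsymbol\alpha$ and variance $N_B+1-\kappa$ per mode. The same argument then gives
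\begin{equation}
P_e(\rho)\ge\frac12\,\mathbb E\,\erfc\sqrt{\frac{\kappa|\boldsymbol\alpha-\boldsymbol\beta|^2}{4(N_B+1-\kappa)}}.
\end{equation}
The function $\erfc\sqrt x$ is convex and decreasing. Jensen's inequality, applied to the coupling and then to the idler outcomes, proves Eq.~(\ref{meashet}).

\end{document}
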